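# A power series proof of Aguilar's criterion for the radius of an adapted complex structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar characterized the existence of the adapted complex structure on the tube $T^RM$ over a surface by the nonnegativity of Hankel determinants of higher order Schwarzians. We give a short proof that uses no integral representation, moment problem or operator theory, and does not invoke Loewner's theorem. Both directions come from one identity, which shows that the Hankel matrix and a Toeplitz matrix are Taylor matrices of the same function. We also show that a one-point statement used in the original proof is false, and we prove a corrected form.

## 1. Statements and earlier work

Fix $R\in(0,\infty]$. Let $\mathbb C_+$ be the upper half-plane, $S=\{|\operatorname{Im}z|<R\}$ and $S_+=S\cap\mathbb C_+$. Fix a conformal map $g$ of $\mathbb C_+$ onto $S_+$ that extends holomorphically near $0$, is real on the real axis there, and has $g(0)=0$. Then $g'(0)>0$. The standard choice is $g(t)=-\frac R\pi\log(1-\frac{\pi t}R)$, or $g(t)=t$ if $R=\infty$.

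For a smooth real function $F$ near $s\in\mathbb R$, put
$$H(F;s)=\left[\frac{F^{(j+k+1)}(s)}{(j+k+1)!}\right]_{j,k\ge0}.$$
A *corner* of an infinite matrix is an upper left $n\times n$ block. We write $H\succeq0$ if every corner of $H$ is positive semidefinite.

### The strip

Let $\vartheta:\mathbb R\to\mathbb R$ be smooth. For $x\in\mathbb R$, let $f_{x,1},f_{x,2}$ solve $f''+\vartheta f=0$ with $(f,f')(x)=(1,0)$ and $(0,1)$ respectively. Put
$$h_x=f_{x,2}/f_{x,1},\qquad F_x(t)=h_x(x+g(t)),\qquad H_x=H(F_x;0).$$
The numbers $F_x^{(n)}(0)$ are Aguilar's *$g$-Schwarzians* [A]. Let $D_n(x)$ be the determinant of the $n\times n$ corner of $H_x$.

Write $\vartheta\in\mathfrak L_R$ if $h_0$ extends meromorphically to $S$ and maps $S_+$ into $\mathbb C_+$. The quotient of any two independent real solutions is a real Möbius transform of $h_0$, with determinant equal to their Wronskian. So $h_0$ may be replaced here by any quotient with positive Wronskian, in particular by any $h_x$.

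**Theorem 1.** *For smooth $\vartheta$ the following are equivalent.*

- (a) $\vartheta\in\mathfrak L_R$.
- (b) *$\vartheta$ is real analytic and $H_x\succeq0$ for every $x$.*
- (c) *$\vartheta$ is real analytic, and there are uncountably many $x$ at which $D_n(x)\ge0$ for all $n$.*
- (d) *$\vartheta$ is real analytic and $H_x\succeq0$ for some $x$.*

### The tube

Let $M$ be a complete real analytic Riemannian surface with Gauss curvature $\sigma$ and unit tangent bundle $UM$. A complex structure on $T^RM=\{v\in TM:|v|<R\}$ is *adapted* [LS] if, for every unit speed geodesic $\gamma$, the map
$$\Psi_\gamma:S\to T^RM,\qquad \Psi_\gamma(x+iy)=y\,\dot\gamma(x),$$
is holomorphic.

For $v\ne0$, let $\gamma_v$ be the geodesic with initial velocity $v$. Let $h_v$ be the quotient $h_0$ for the potential $|v|^2\,\sigma\circ\gamma_v$, whose derivatives at $0$ are $|v|^2\nabla_v^k\sigma$. Aguilar's Schwarzians on $TM$ are the derivatives at $0$ of
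$$F_v(t)=h_v\big(g(|v|t)/|v|\big).$$
Let $D_n(v)$ be the determinant of the $n\times n$ corner of $H(F_v;0)$. The main theorem of [A] is the following.

**Theorem 2.** *Let $\mathcal V\subset TM\setminus M$ be any set that $v\mapsto v/|v|$ maps onto $UM$. The adapted complex structure exists on $T^RM$ if and only if $D_n(v)\ge0$ for all $n\ge1$ and all $v\in\mathcal V$.*

The link between the two theorems is the description of the adapted structure by Jacobi fields, due to Lempert and Szőke [LS, Sz].

**Jacobi field criterion.** *The adapted structure exists on $T^RM$ if and only if $\sigma\circ\gamma\in\mathfrak L_R$ for every unit speed geodesic $\gamma$.*

Aguilar quotes this criterion. For completeness we prove it in the appendix, including the noncompact case.

### Earlier proofs

The only proof of Theorem 2 known to me is Aguilar's. Its core is a form of Loewner's continuation theorem [L].

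- For necessity, he uses the integral representation of Pick functions, Stieltjes inversion, and the symmetrization of an $n$-fold integral.
- For sufficiency, he follows Bendat and Sherman [BS]. He solves a Hamburger moment problem, bounds the support of the measure, and sums the resulting series.

There are other routes to Loewner's theorem; see [Si]. They obtain the continuation from, for example, a self-adjoint operator [K], a convergent sequence of continued fractions [WN], or a reproducing kernel space [D].

### What is new

The contribution is the proof. We construct no measure, operator, Hilbert space or sequence of rational approximants. The continuation is the Taylor series of the given function in a Cayley coordinate, and it converges because of $2\times2$ minors. The same identity gives the converse. Sections 2 and 3 use only basic complex analysis, Sylvester's criterion, and the Wronskian test for linear dependence.

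We also make a correction. Theorem 1(1) of [A] follows from (a)⇒(b). Theorem 1(2) of [A] asserts that, for analytic $\vartheta$, the inequalities $D_n(x_0)\ge0$ at a single point imply (a). Sufficiency in Theorem 2 is deduced there from this assertion, which is false (Section 4). Our Theorem 1 shows that it holds for all $x_0$ outside a countable set, and for every $x_0$ if the hypothesis is $H_{x_0}\succeq0$. Theorem 2 is proved with its original determinant hypothesis.

Several ingredients are classical. Moving the centre of a positive Hermitian power series is an idea of Calabi [C]. The Toeplitz computation is the elementary part of the Carathéodory–Toeplitz theorem. The principle that positivity of a kernel forces continuation appears in [F, D], and I recall related Taylor coefficient estimates in [H]. The fact that an identically vanishing Hankel determinant forces rationality is proved in [KS, §2] with Padé approximants; we use a Wronskian instead.

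## 2. Taylor matrices

For a real analytic function $u$ near $p\in\mathbb C$, write
$$u(p+t)=\sum_{j,k\ge0}u_{jk}\,t^j\bar t^{\,k},\qquad [u]_p=[u_{jk}]_{j,k\ge0}.$$
We call $[u]_p$ the *Taylor matrix* of $u$ at $p$. Its entries $\partial^j\bar\partial^ku(p)/(j!\,k!)$ are continuous in $p$.

**Lemma 3.** *Suppose the series converges absolutely for $|t|<r$. Let $m,\varphi$ be holomorphic near $q$, with $|\varphi(q)-p|<r$, and put $\tilde u=|m|^2\,(u\circ\varphi)$.*

1. *If $[u]_p\succeq0$, then $[\tilde u]_q\succeq0$.*
2. *If $\varphi(q)=p$ and $m(q)\varphi'(q)\ne0$, then corresponding corners of $[u]_p$ and $[\tilde u]_q$ are congruent.*

*Proof.* Write $m(q+t)(\varphi(q+t)-p)^j=\sum_lA_{lj}t^l$. For small $|t|$ we have $\sum_l|A_{lj}||t|^l\le C\rho^j$ with $\rho<r$. So we may substitute and rearrange, obtaining
$$[\tilde u]_q=A\,[u]_p\,A^*$$
with absolutely convergent sums. This gives (1). In case (2), $A$ is lower triangular with nonzero diagonal entries $m(q)\varphi'(q)^j$. ∎

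Let $F$ be holomorphic in a disc $|z-s|<r$, where $s\in\mathbb R$, and real on the real axis. Put
$$u_F(z)=\frac{\operatorname{Im}F(z)}{\operatorname{Im}z}.$$
If $F(s+t)=\sum a_nt^n$, then
$$u_F(s+t)=\sum_{n\ge1}a_n\frac{t^n-\bar t^{\,n}}{t-\bar t}=\sum_{j,k\ge0}a_{j+k+1}\,t^j\bar t^{\,k},$$
with absolute convergence for $|t|<r$. Thus $u_F$ is real analytic in the whole disc, and
$$[u_F]_s=H(F;s).\tag{1}$$

**Proposition 4.** *Let $F$ be holomorphic for $|t|<r$ and real on the real axis. Then $H(F;0)\succeq0$ if and only if $F$ continues from the upper half-disc to a holomorphic function on $\mathbb C_+$ with $\operatorname{Im}F\ge0$.*

*Proof.* For $0<\varepsilon<r$, the map $\varphi(\zeta)=i\varepsilon\frac{1+\zeta}{1-\zeta}$ takes the unit disc onto $\mathbb C_+$, and $\operatorname{Im}\varphi=\varepsilon\frac{1-|\zeta|^2}{|1-\zeta|^2}$. Near $\zeta=0$ write
$$G(\zeta)=-iF(\varphi(\zeta))=\sum_{n\ge0}c_n\zeta^n.$$
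Put $\tau_0=2\operatorname{Re}c_0$, and $\tau_n=c_n$, $\tau_{-n}=\bar c_n$ for $n\ge1$. Then
$$\frac{2\varepsilon}{|1-\zeta|^2}\,u_F(\varphi(\zeta))=\frac{2\operatorname{Re}G(\zeta)}{1-|\zeta|^2}=\sum_{j,k\ge0}\tau_{j-k}\,\zeta^j\bar\zeta^{\,k}.\tag{2}$$

Suppose $H(F;0)\succeq0$. By (1), (2) and Lemma 3(1), the matrix $[\tau_{j-k}]$ is positive semidefinite. Its $2\times2$ principal minors give
$$|c_n|\le2\operatorname{Re}c_0\qquad(n\ge1).\tag{3}$$
So the series for $G$ converges in the whole unit disc. The second equality in (2) holds there and shows that $\operatorname{Re}G\ge0$. Hence $iG\circ\varphi^{-1}$ is the required continuation.

Conversely, suppose $F$ continues. Then $G$ is holomorphic in the unit disc and $\operatorname{Re}G\ge0$. For $0<\rho<1$ and any finite sequence $(\eta_k)$,
$$\sum_{j,k}\rho^{|j-k|}\tau_{j-k}\,\bar\eta_j\eta_k=\frac1\pi\int_0^{2\pi}\operatorname{Re}G(\rho e^{i\theta})\,\Big|\sum_k\eta_ke^{ik\theta}\Big|^2d\theta\ \ge0.$$
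Letting $\rho\to1$ gives $[\tau_{j-k}]\succeq0$. By (2) and Lemma 3(2), $[u_F]_{i\varepsilon}\succeq0$. Now let $\varepsilon\to0$ and use (1). ∎

The next lemma passes from determinants to semidefiniteness. This is the step missing from [A].

**Lemma 5.** *Let $F$ be real analytic on an open interval $I$, and let $\Delta_n(s)$ be the determinant of the $n\times n$ corner of $H(F;s)$. For all $s\in I$ outside a countable set, the inequalities $\Delta_n(s)\ge0$, $n\ge1$, imply $H(F;s)\succeq0$.*

*Proof.* Discard the countably many zeros of those $\Delta_n$ that do not vanish identically. Let $s$ be a remaining point at which the inequalities hold. If no $\Delta_n$ vanishes identically, Sylvester's criterion finishes the proof. Otherwise, let $N\ge0$ be least with $\Delta_{N+1}\equiv0$. The $N\times N$ corner of $H(F;s)$ is then positive definite.

Consider the Wronskian of the functions $(t^kF)^{(N+1)}$, $0\le k\le N$. To evaluate it at $t_0\in I$, we may replace $t^k$ by $(t-t_0)^k$. Its $(j,k)$ entry then becomes
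$$(N+1+j)!\;a_{j+(N-k)+1},\qquad a_n=F^{(n)}(t_0)/n!.$$
So the Wronskian is a constant multiple of $\Delta_{N+1}\equiv0$. The functions are analytic, so they are linearly dependent. That is, $QF=P$ for real polynomials $P,Q$ of degree at most $N$, with $Q\not\equiv0$. After cancelling common factors, $Q(s)\ne0$.

Now
$$|Q(t)|^2u_F(t)=\frac{P(t)Q(\bar t)-Q(t)P(\bar t)}{t-\bar t}$$
is a polynomial of degree less than $N$ in each of $t$ and $\bar t$. Its Taylor matrix at $s$ therefore vanishes outside the $N\times N$ corner. That corner is positive definite by (1) and Lemma 3(2), so the whole matrix is positive semidefinite. By Lemma 3(2) again, so is $H(F;s)$. ∎

## 3. Proofs of the theorems

### Proof of Theorem 1

**(a)⇒(b).** Each $h_x$ is holomorphic near $x$, and $h_x'=f_{x,1}^{-2}$. So $f_{x,1}$ and $\vartheta=-f_{x,1}''/f_{x,1}$ are analytic near $x$. The function $F_x$ maps $\mathbb C_+$ into itself, so $H_x\succeq0$ by Proposition 4.

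**(b)⇒(c)** is immediate.

**(c)⇒(d).** After a translation, we may assume that every neighbourhood of $0$ contains uncountably many of the points in (c). Let $x=g(s)$, with $s$ real and small. The map $\beta(t)=g^{-1}(x+g(t))$ is an automorphism of $\mathbb C_+$, hence a Möbius map, and $\beta(0)=s$. Also $h_x=\alpha\circ h_0$ for an automorphism $\alpha$ of $\mathbb C_+$. Thus
$$F_x=\alpha\circ F_0\circ\beta.$$
For real $a,b,c,d$ with $ad-bc=1$ we have $\operatorname{Im}\frac{at+b}{ct+d}=|ct+d|^{-2}\operatorname{Im}t$. Hence $u_{F_x}=|m|^2(u_{F_0}\circ\beta)$, with $m$ holomorphic and nonzero at $0$.

By (1) and Lemma 3(2), corresponding corners of $H_x$ and $H(F_0;s)$ are congruent. So the inequalities of Lemma 5 hold for $F_0$ at uncountably many $s$. At one of them $H(F_0;s)\succeq0$, and then $H_x\succeq0$.

**(d)⇒(a).** By Proposition 4, $F_x$ continues to $\mathbb C_+$ with $\operatorname{Im}F_x\ge0$. The inequality is strict because $F_x$ is not constant. So $\hat h(z)=F_x(g^{-1}(z-x))$ maps $S_+$ holomorphically into $\mathbb C_+$, and it agrees with $h_x$ near $x$.

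Since $\vartheta$ is analytic, $h_x$ is meromorphic on a union $\Omega\subset S$ of discs centred at all the real points. The set $\Omega\cap\mathbb C_+$ is connected, so $\hat h=h_x$ there. Together, $h_x$, $\hat h$ and $z\mapsto\overline{\hat h(\bar z)}$ give the required extension to $S$. ∎

### Proof of Theorem 2

For $\lambda>0$, rescaling the differential equation gives $h_{\lambda v}(t)=\lambda^{-1}h_v(\lambda t)$. Hence $F_{\lambda v}(t)=\lambda^{-1}F_v(\lambda t)$ and $D_n(\lambda v)=\lambda^{n(n-1)}D_n(v)$. We may therefore take $\mathcal V=UM$.

For a unit speed geodesic $\gamma$, the number $D_n(\dot\gamma(x))$ is the determinant $D_n(x)$ of the analytic potential $\sigma\circ\gamma$. By Theorem 1, the inequalities hold on $UM$ exactly when $\sigma\circ\gamma\in\mathfrak L_R$ for every $\gamma$. The Jacobi field criterion finishes the proof. ∎

## 4. Two remarks on the hypotheses

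**Determinants at one point do not suffice.** Take $R=\infty$, $g(t)=t$, and
$$f_1=\frac{1-t^6}{\sqrt{1+5t^6}},\qquad f_2=\frac{t}{\sqrt{1+5t^6}}.$$
These functions are analytic on $\mathbb R$ and have Wronskian $1$. So they solve $f''+\vartheta f=0$ with the analytic potential $\vartheta=f_1'f_2''-f_1''f_2'$. They are the normalized solutions at $0$, and
$$h_0=\frac t{1-t^6}=t+t^7+t^{13}+\cdots.$$
The $(j,k)$ entry of $H_0$ is $1$ if $6$ divides $j+k$, and $0$ otherwise. Consequently:

- $D_1(0)=1$.
- $D_n(0)=0$ for $2\le n\le5$, since the row $j=1$ vanishes.
- $D_6(0)=1$, the sign of the permutation $(1\,5)(2\,4)$.
- $D_n(0)=0$ for $n\ge7$, since the rows $j=0$ and $j=6$ coincide.

All these determinants are nonnegative, yet $h_0$ has a pole at $e^{i\pi/3}$. This contradicts [A, Theorem 1(2)]. The argument there applies Hamburger's theorem, which requires semidefiniteness.

**The map $g$.** The definition in [A] asks only that $g$ map into the strip. The proof there uses $g^{-1}$ on all of $S_+$, so it assumes, as we do, that $g$ is conformal onto $S_+$. Mapping into the strip is not enough. With the standard map for $R/2$, the plane of curvature $-\pi^2/R^2$ satisfies all the inequalities, but $h_0=\frac R\pi\tanh\frac{\pi z}R$ has a pole at $iR/2$. Our proofs of necessity do not use bijectivity and apply to every $g$ allowed in [A].

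## Appendix. Proof of the Jacobi field criterion

The argument follows the ideas of [LS, Sz, GS]. Split the tangent spaces of $TM$ into horizontal and vertical parts. Let $v\in UM$ and $\gamma=\gamma_v$. Let $e$ be a parallel unit normal along $\gamma$, and let $f_1,f_2$ be the solutions normalized at $0$ for the potential $\sigma\circ\gamma$. We have
$$\partial_x\Psi_\gamma=(\dot\gamma,0),\qquad\partial_y\Psi_\gamma=(0,\dot\gamma).$$
The Jacobi field $f_ke$ comes from a variation of $\gamma$ through unit speed geodesics. The corresponding variation of $\Psi_\gamma$ is
$$\xi_k(x+iy)=\big(f_k(x)e,\ yf_k'(x)e\big).$$

**Necessity.** Let $J$ be adapted. The $\xi_k$ are derivatives of families of holomorphic maps, so they are holomorphic sections of $\Psi_\gamma^*T(TM)$. Take the quotient of this bundle by the complex line spanned by $\partial_x\Psi_\gamma$. In the resulting holomorphic line bundle, the ratio $\xi_2/\xi_1$ is a meromorphic function on $S$ that extends $h_v=f_2/f_1$.

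For $y\ne0$, the images of $\xi_1,\xi_2$ are independent over $\mathbb R$, because $y(f_1f_2'-f_1'f_2)=y\neq0$. So $h_v$ is finite and nonreal on $S_+$. As $h_v'(0)=1$, it maps $S_+$ into $\mathbb C_+$.

**Sufficiency.** Suppose every $\sigma\circ\gamma_v$ lies in $\mathfrak L_R$. At the point $yv$, with $v\in UM$ and $0<y<R$, define $J$ by $J^2=-1$ and
$$J(v,0)=(0,v),\qquad(0,ye)=\operatorname{Re}h_v(iy)\,(e,0)+\operatorname{Im}h_v(iy)\,J(e,0).\tag{4}$$
This determines $J$ uniquely, since $\operatorname{Im}h_v(iy)>0$. It does not depend on the sign of $e$.

*Step 1: $J$ is real analytic off the zero section.* Take analytic coordinates $w\in\mathbb R^3$ centred at a point of $UM$. By analytic dependence for differential equations, $F_w(t)$ extends holomorphically near $(0,0)\in\mathbb C^3\times\mathbb C$. Fix a small $\varepsilon$, and form $G_w(\zeta)=\sum c_n(w)\zeta^n$ as in Proposition 4. Cauchy's estimates and (3) give constants $C,\delta>0$ and $0<\rho<1$ such that, for $|w|\le2\delta$,
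$$|c_n(w)|\le C\rho^{-n}\quad(w\text{ complex}),\qquad|c_n(w)|\le C\quad(w\text{ real}).$$

Let $a,b\in\mathbb R^3$ with $|a|<\delta$ and $0<|b|<\delta$. Apply the maximum principle to the subharmonic function $\log|c_n(a+\lambda b/|b|)|$ on the half-disc $|\lambda|<\delta$, $\operatorname{Im}\lambda>0$. This gives
$$|c_n(a+ib)|\le C\rho^{-n\omega},\qquad\omega=\tfrac4\pi\arctan(|b|/\delta),$$
where $\omega$ is the harmonic measure of the semicircle at $i|b|$.

So for each $\kappa<1$, the series for $G_w(\zeta)$ converges uniformly when $|\zeta|\le\kappa$, $|a|<\delta$ and $|b|$ is small enough. Hence $h_v(z)=iG_v(\varphi^{-1}(g^{-1}(z)))$ is real analytic on $UM\times S_+$. By (4), $J$ is real analytic on $T^RM\setminus M$.

*Step 2: near the zero section, $J$ extends analytically and is integrable.* In an analytic chart of $M$, extend the geodesic equation holomorphically. Then $\Phi(\nu)=\gamma_\nu(i)\in\mathbb C^2$ is defined and real analytic for $\nu\in TM$ near a given point of the zero section. Its differential at that point is $(a,b)\mapsto a+ib$. So $\Phi$ pulls back a real analytic complex structure $J_0$ to a neighbourhood $O\subset T^RM$, whose fibres we take to be discs about $0$. This structure is adapted, because $\Phi(\Psi_\gamma(z))=\gamma(z)$.

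As in the proof of necessity, $\xi_1,\xi_2$ are holomorphic for $J_0$. If $yv\in O$, the section $\xi_2-h_v\xi_1$ is meromorphic near the segment $[0,iy]$ and vanishes on a real interval. It therefore vanishes at $iy$. Thus $J_0$ satisfies (4), so $J=J_0$ on $O\setminus M$.

*Step 3: conclusion.* We now have a real analytic almost complex structure $J$ on $T^RM$. Its Nijenhuis tensor vanishes near the zero section, and hence everywhere by analyticity. By the Newlander–Nirenberg theorem, $J$ is integrable. The first equation of (4), applied to $v=\pm\dot\gamma(x)$, gives $J\partial_x\Psi_\gamma=\partial_y\Psi_\gamma$ for $y\ne0$. This holds for $y=0$ by continuity, so $J$ is adapted. ∎
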